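\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\cc}{\mathfrak c}
\newcommand{\os}{\omega^{*}}
\newcommand{\sect}[1]{\bigskip\noindent{\bfseries\boldmath #1}\par\nopagebreak}
\newcommand{\stmt}[1]{\smallskip\noindent{\bfseries #1}}
\newcommand{\pf}{\noindent{\itshape Proof. }}
\newcommand{\eop}{~~$\Box$}
\begin{document}

\begin{center}
{\Large A Short Proof of the Comfort--Kato--Shelah Theorem\\[4pt]
on the Relation $\os\to(Y)^1_2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}ABSTRACT\end{center}

\noindent Theorem (Comfort, Kato and Shelah).

(a) If $|Y|\ge 2^{\cc}$, then $\os\not\to(Y)^1_2$.

(b) A discrete space $Y$ satisfies $\os\to(Y)^1_2$ exactly when $|Y|\le\cc$.

(c) Some non-discrete $P$-spaces $Y$ satisfy $\os\to(Y)^1_2$.

(d) If $p\in\os$, then $\os\not\to(\omega\cup\{p\})^1_2$.

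(e) If $Y$ is infinite and countably compact, then $\os\not\to(Y)^1_2$.

\noindent We prove all five statements. The principal one, (d), is obtained from one diagonal argument and one application of Zorn's lemma, with no auxiliary topology and no quoted theorem about $\os$.

\sect{\S1. Introduction.}

A {\em copy} of a space $Y$ is a space homeomorphic to $Y$. The relation $X\to(Y)^1_2$ says that whenever $X=P_0\cup P_1$, one of the sets $P_i$ contains a copy of $Y$. It is preserved when $X$ is enlarged or $Y$ is replaced by a subspace, and it can hold only if $Y$ embeds in $X$. A {\em $P$-space} is a space whose $G_\delta$-sets are open. We write $wX$ for the weight of $X$, and $\cc=2^\omega$.

The points of $\os=\beta\omega\setminus\omega$ are the free ultrafilters on $\omega$, and $A^*=\{x\in\os:A\in x\}$ for $A\subseteq\omega$. In the subspace $\omega\cup\{p\}$ of $\beta\omega$ the integers are isolated, and the neighborhoods of $p$ are the sets $E\cup\{p\}$ with $E\in p$.

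We use the following textbook facts; see [6] for (i)--(iii) and [10] for (iv). The last two are needed only in \S4.

\stmt{1.1. Theorem.} (i) The sets $A^*$ are the clopen subsets of the compact Hausdorff space $\os$, and they form a base. Hence $w(\os)\le\cc$ and $|\os|\le2^\cc$.

(ii) There are $\cc$ pairwise disjoint clopen copies of $\os$ in $\os$ (given by an almost disjoint family).

(iii) The cube $\{0,1\}^\cc$ is separable, and every zero-dimensional Hausdorff space of weight at most $\cc$ embeds in it.

(iv) (Sikorski) A homomorphism from a subalgebra of a Boolean algebra $B$ into a complete Boolean algebra, such as the algebra of regular open subsets of a space, extends to $B$.\eop

The theorem of the abstract is from [2], where most of the work goes into (d). That proof puts a finer topology on $\os$, computes its closure operator by an iteration of length $\omega_1$, shows that it is extremally disconnected, and gives it a base of ``satellite sets.'' A maximal disjoint family of these is colored, and the coloring is then extended along the iteration. The argument rests on Frol\'{\i}k's theorem that an embedding of $\beta\omega$ in $\os$ has no fixed point, and on the $C^*$-embedding of countable subsets of $\os$.

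Our proof asks less of the coloring. A point which is a $p$-limit of discrete sequences is required to have just {\em one} such sequence in the opposite color. A witness of this kind survives every extension of a partial coloring, so Zorn's lemma applies at once. A separate diagonal argument, working directly with subsets of $\omega$, shows that one witness is enough. From the proof in [2] we keep the idea of coloring a tree of points by the parity of its levels. Other debts are recorded in 5.6.

Related work appears in Comfort and Kato [1], and Dow [4] answers some of the questions of [2]. We have not seen [1], and have seen only the opening of [4]. The proof in [2] is the only earlier proof of (d) known to us.

Statements (a), (b) and (c) are proved in \S\S2, 3 and 4, by arguments which are essentially known and are included to make the proof complete. Statements (d) and (e) are proved in \S5, which can be read first. In \S6 we indicate what the method does not reach.

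\sect{\S2. $\os\not\to(Y)^1_2$ for Large $Y$.}

As in [2], Bernstein's construction gives (a).

\stmt{2.1. Theorem.} If $|Y|\ge2^\cc$, then $\os\not\to(Y)^1_2$.

\pf We may assume that $Y\subseteq\os$. Then $Y$ has a dense subset of size at most $\cc$, so there are at most $(2^\cc)^\cc=2^\cc$ continuous maps $Y\to\os$. List the copies of $Y$ in $\os$ as $Y_\xi$ ($\xi<2^\cc$), allowing repetitions. At stage $\xi$ choose two points $a_\xi\ne b_\xi$ of $Y_\xi$ different from the fewer than $2^\cc$ points already chosen. Every $Y_\xi$ meets both $\{a_\eta:\eta<2^\cc\}$ and its complement.\eop

\sect{\S3. $\os\to(Y)^1_2$ for Small Discrete $Y$.}

\stmt{3.1. Theorem.} A discrete space $Y$ satisfies $\os\to(Y)^1_2$ if and only if $|Y|\le\cc$.

\pf Necessity follows from $w(\os)\le\cc$. For sufficiency take sets $K_\xi$ ($\xi<\cc$) as in 1.1(ii). Choosing a point from each gives a discrete set of size $\cc$. Thus $\os$, and hence every $K_\xi$, contains such a set. If $\os=P_0\cup P_1$, then either $P_1$ contains some $K_\xi$, or $P_0$ meets every $K_\xi$. In either case one piece contains a discrete set of size $\cc$.\eop

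\sect{\S4. $\os\to(Y)^1_2$ for Small $P$-Spaces with One Non-Isolated Point.}

The following embedding theorem is quoted in [2]. We include a proof, which is essentially van Douwen's (see [5], [11]).

\stmt{4.1. Lemma} (van Douwen). Every zero-dimensional Hausdorff $P$-space $X$ with $wX\le\cc$ embeds in $\os$.

\pf Regard $X$ as a subspace of the group $G=\{0,1\}^\cc$, with addition mod $2$. Map $\omega$ onto a dense subset of $G$, taking each value infinitely often. The extension of this map to $\beta\omega$ restricts to a continuous surjection $\pi:\os\to G$. Let $R$ be the regular open algebra of $G$. By 1.1(iv) there is a homomorphism $\varphi$ from the clopen algebra of $\os$ into $R$ with $\varphi(\pi^{-1}[C])=C$ for all clopen $C\subseteq G$. Fix an ultrafilter $u$ of $R$ containing the clopen neighborhoods of $0$. Translations are automorphisms of $R$, so
\[
\sigma(g)=\{A\subseteq\omega:\varphi(A^*)+g\in u\}
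\]
defines a map $\sigma:G\to\os$. If $C$ is a clopen neighborhood of $g$, then $C+g\in u$, so $\sigma(g)\in\pi^{-1}[C]$. Hence $\pi\circ\sigma$ is the identity, and it remains to show that $\sigma|X$ is continuous.

Given $A$, take a maximal disjoint family of basic open subsets of $\varphi(A^*)$. It is countable, since $G$ is separable, so its members involve only a countable set $J$ of coordinates. As $\varphi(A^*)$ is the interior of the closure of their union, the translate $\varphi(A^*)+g$ depends only on $g|J$. Thus $\sigma^{-1}[A^*]$ is a union of $G_\delta$-sets, and its trace on $X$ is open.\eop

The next argument is that of [2](4.2), in a slightly more general setting.

\stmt{4.2. Theorem.} If $Y$ is a Hausdorff $P$-space with $wY\le\cc$ and with exactly one non-isolated point $\infty$, then $\os\to(Y)^1_2$.

\pf Form a space $X$ by replacing each isolated point $d$ of $Y$ by a clopen copy $Y_d$ of $Y$. The basic neighborhoods of $\infty$ in $X$ are the sets $\{\infty\}\cup\bigcup\{Y_d:d\in N\setminus\{\infty\}\}$, where $N$ is a neighborhood of $\infty$ in $Y$. Then $X$ is a zero-dimensional Hausdorff $P$-space with $wX\le\cc$, so by 4.1 it suffices to show that $X\to(Y)^1_2$.

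Let $X=P_0\cup P_1$, say with $\infty\in P_0$. If no $Y_d$ lies in $P_1$, choose a point of $P_0$ in each $Y_d$. These points, together with $\infty$, form a copy of $Y$.\eop

\stmt{4.3. Remarks.} (i) Let $\kappa\le\cc$ be a cardinal of uncountable cofinality. Theorem 4.2 applies to the ordinal space $\kappa+1$ with the points below $\kappa$ made isolated. This gives (c) for all the spaces of [2](4.3).

(ii) The version of (b) with $\cc$ colors, [2](3.1), also follows from 4.1, by the diagonalization used in [2]. Topologize the set of functions $\cc\to\cc$ by letting basic open sets prescribe countably many values. This space embeds in $\os$ by 4.1. If it is covered by sets $P_i$ ($i<\cc$), then $\{f(i):f\in P_i\}=\cc$ for some $i$, since otherwise a diagonal function lies in no $P_i$. Choosing one $f\in P_i$ for each value of $f(i)$ gives a discrete set of size $\cc$.

\sect{\S5. $\os\not\to(Y)^1_2$ for $Y=\omega\cup\{p\}$ and for Infinite, Countably Compact $Y$.}

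Fix $p\in\os$. ``Almost all $n$'' means all $n$ in some member of $p$.

\stmt{5.1. Definition.} A {\em $p$-sequence for} $x\in\os$ is a family $\langle x_n:n\in E\rangle$ of points of $\os$, with $E\in p$, such that

(i) there are pairwise disjoint sets $U_n\in x_n$ ($n\in E$), and

(ii) a set $U\subseteq\omega$ belongs to $x$ if and only if it belongs to $x_n$ for almost all $n$.

The restriction of a $p$-sequence for $x$ to a smaller member of $p$ is again one. Since $p$ is free, none of the sets $U_n$ in (i) belongs to $x$.

Any sequence of distinct points with discrete range satisfies (i): choose $W_n\in x_n$ belonging to no other $x_m$, and put $U_n=W_n\setminus\bigcup_{m<n}W_m$. Hence if $h:\omega\cup\{p\}\to\os$ is an embedding, then $\langle h(n):n\in\omega\rangle$ is a $p$-sequence for $h(p)$, condition (ii) being continuity at $p$.

\stmt{5.2. Lemma.} If $\langle x_n\rangle$ and $\langle y_n\rangle$ are $p$-sequences for the same point $x$, then $x_n=y_n$ for almost all $n$.

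\pf Otherwise restrict both to a set $E\in p$ on which $x_n\ne y_n$. All indices below range over $E$. Choose pairwise disjoint $U_n\in x_n$ and pairwise disjoint $V_n\in y_n$, and shrink them so that $U_n\cap V_n=\emptyset$ for each $n$. Both $\bigcup_nU_n$ and $\bigcup_mV_m$ belong to $x$, hence so does one of the sets
\[
\bigcup\{U_n\cap V_m:m<n\},\qquad\bigcup\{U_n\cap V_m:m>n\}.
\]
By symmetry we may assume that it is the first. This set then belongs to almost all $x_n$, and intersecting it with $U_n$ shows that
\[
\bigcup_{m<n}V_m\in x_n\quad\text{for almost all }n.\tag{$*$}
\]
Define $C\subseteq E$ by the recursion
\[
n\in C\iff\bigcup\{V_m:m<n,\ m\in C\}\notin x_n,
\]
and let $V=\bigcup_{m\in C}V_m$. For every $n$ we have $V\in y_n\iff n\in C$. For every $n$ as in $(*)$ we have $V\in x_n\iff n\notin C$. So by 5.1(ii) the statement $V\in x$ is equivalent both to $C\in p$ and to $C\notin p$, a contradiction.\eop

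\stmt{5.3. Lemma.} There is a coloring $\chi:\os\to\{0,1\}$ such that every point $x$ which has a $p$-sequence has one whose terms all have color $1-\chi(x)$.

\pf Call a partial coloring $\chi$ {\em good} if every colored point $x$ which has a $p$-sequence has one whose terms are all colored $1-\chi(x)$. The empty coloring is good, and so is the union of a chain of good colorings. Let $\chi$ be a maximal good coloring, and let $Z$ be the set of uncolored points. We must show that $Z=\emptyset$.

Every $x\in Z$ has a $p$-sequence, since otherwise we could give $x$ either color. After restriction, this sequence lies in one of the three sets $\chi^{-1}(0)$, $\chi^{-1}(1)$, $Z$. If it lay in $\chi^{-1}(i)$, we could give $x$ the color $1-i$. So every point of $Z$ has a $p$-sequence in $Z$.

Suppose $Z\ne\emptyset$. We choose points $x_s\in Z$ and sets $U_s\in x_s$, indexed by a tree of finite sequences $s$. Start with any $x_\emptyset\in Z$ and $U_\emptyset=\omega$. Given $x_s$ and $U_s$, take a $p$-sequence $\langle x_{s^\frown n}:n\in E_s\rangle$ for $x_s$ in $Z$, restricted so that $U_s$ belongs to every term. Then take pairwise disjoint sets $U_{s^\frown n}\in x_{s^\frown n}$ inside $U_s$.

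The points $x_s$ are distinct. Indeed, if $s$ and $t$ are incomparable then $U_s\cap U_t=\emptyset$, and if $t\supseteq s^\frown n$ then $U_{s^\frown n}$ belongs to $x_t$ but not to $x_s$. So we may color each $x_s$ by the parity of the length of $s$. This gives a good proper extension of $\chi$, a contradiction.\eop

\stmt{5.4. Theorem.} If $p\in\os$, then $\os\not\to(\omega\cup\{p\})^1_2$.

\pf Take $\chi$ from 5.3, and let $h:\omega\cup\{p\}\to\os$ be an embedding. The point $h(p)$ has the $p$-sequence $\langle h(n)\rangle$, so it also has one of color $1-\chi(h(p))$. By 5.2 the two sequences share a term. Thus the range of $h$ receives both colors.\eop

Statement (e) follows as in [2].

\stmt{5.5. Theorem.} If $Y$ is infinite and countably compact, then $\os\not\to(Y)^1_2$.

\pf We may assume that $Y\subseteq\os$. Being infinite and Hausdorff, $Y$ contains a discrete set of distinct points $x_n$ ($n\in\omega$). Choose pairwise disjoint $U_n\in x_n$, and let $f:\beta\omega\to\os$ be the continuous extension of $n\mapsto x_n$. For $q\in\beta\omega$ we have $E\in q$ if and only if $\bigcup_{n\in E}U_n\in f(q)$. So $f$ is injective, and hence is a homeomorphism onto the closure of $\{x_n:n\in\omega\}$. The points $x_n$ have an accumulation point in $Y$, and it must be $f(p)$ for some $p\in\os$. Thus $Y$ contains a copy of $\omega\cup\{p\}$, and 5.4 applies.\eop

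\stmt{5.6. Remarks.} (i) The statement of Lemma 5.2 is not new. It belongs to the classical theory of the Rudin--Frol\'{\i}k order ([7], [13]; see [3], \S16), and a form of it is Corollary 5.6 of [2]. The recursion defining $C$ adapts the easy case $f(n)<n$ of the coloring lemma for maps $f$ without fixed points [9]. Comparing the indices $m$ and $n$ at the outset is what makes that case sufficient.

(ii) The tree in 5.3 is a version of the satellite sets of [2](5.11). Similar trees occur in resolvability theory, for example in [8]. The maximality argument is analogous to Neumann-Lara's construction of kernels of directed graphs from maximal semikernels [12].

(iii) The two lemmas are independent, and 5.2 is used only once. In [2] the corresponding fact is needed throughout the construction of the coloring, in items 5.7, 5.9, 5.12 and 5.13 of that paper.

\sect{\S6. Questions.}

The proof of 5.4 shows that $\os\not\to(Y)^1_2$ whenever $Y$ contains a copy of some $\omega\cup\{p\}$. Like the original proof, it says nothing about countable subspaces of $\os$ which contain no such copy. In particular it does not decide the question in [2](6.4), whether some countable non-discrete $Y$ satisfies $\os\to(Y)^1_2$. For later work on the questions of [2] we refer to [4].

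\bigskip
\begin{center}{\large List of References}\end{center}
\begingroup\small\setlength{\parindent}{0pt}

[1] W. W. Comfort and A. Kato. Non-homeomorphic disjoint spaces whose union is $\os$. Rocky Mountain J. Math. 23 (1993).

[2] W. W. Comfort, A. Kato and S. Shelah. Topological partition relations of the form $\os\to(Y)^1_2$. Ann. New York Acad. Sci. 704 (1993), 70--79. arXiv:math/9305206.

[3] W. W. Comfort and S. Negrepontis. The Theory of Ultrafilters. Springer-Verlag. 1974.

[4] A. Dow. More topological partition relations on $\beta\omega$.\\
\texttt{https://webpages.charlotte.edu/\~{}adow/toppart.pdf}.

[5] A. Dow and J. van Mill. An extremally disconnected Dowker space. Proc. Amer. Math. Soc. 86 (1982), 669--672.

[6] R. Engelking. General Topology. Revised edition. Heldermann Verlag. 1989.

[7] Z. Frol\'{\i}k. Sums of ultrafilters. Bull. Amer. Math. Soc. 73 (1967), 87--91.

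[8] I. Juh\'asz, L. Soukup and Z. Szentmikl\'ossy. Resolvability and monotone normality. Israel J. Math. 166 (2008), 1--16. arXiv:math/0609092.

[9] M. Kat\v{e}tov. A theorem on mappings. Comment. Math. Univ. Carolinae 8 (1967), 431--433.

[10] S. Koppelberg. Handbook of Boolean Algebras, vol.~1. North-Holland. 1989.

[11] J. van Mill. An introduction to $\beta\omega$. In: Handbook of Set-Theoretic Topology, pp.~503--567. North-Holland. 1984.

[12] V. Neumann-Lara. Semin\'ucleos de una digr\'afica. An. Inst. Mat. Univ. Nac. Aut\'onoma M\'exico 11 (1971), 55--62.

[13] M. E. Rudin. Partial orders on the types in $\beta\mathbf N$. Trans. Amer. Math. Soc. 155 (1971), 353--362.

\endgroup
\end{document}
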